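\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\hH}{\widehat{\mathbb H}}
\newcommand{\C}{\mathbb C}
\newcommand{\tW}{\widetilde W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Dirac cohomology of standard and simple modules]{Dirac cohomology of standard and simple modules for graded Hecke algebras}
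\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Dirac cohomology of the standard modules of a graded Hecke algebra, for every finite reflection group and every real parameter function. It is non-zero precisely for the twisted-elliptic tempered modules. This extends a theorem of Chan, who treated geometric parameters.

We then determine the Dirac cohomology of the simple modules, for all Weyl groups, all dihedral groups and type $H_3$, again with arbitrary real parameters. It is the direct sum of the Dirac cohomologies of the tempered modules in the character formula, with no cancellation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Barbasch--Ciubotaru--Trapa \cite{BCT} attached a Dirac operator $D$ to a graded Hecke algebra $\HH$ \cite{Lu1}. Its cohomology $H_D(X)$ on a module $X$ is a representation of the spin cover $\tW$ of the reflection group $W$. When $X$ is simple and $H_D(X)\neq0$, this representation determines the central character of $X$. For tempered modules, $H_D$ was related to the Springer correspondence in \cite{Ci1,BCT,CH}. The discrete series of crystallographic algebras with unequal parameters were treated in \cite{COT}, and the unitary modules in type $A$ in \cite{BC2}.

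The closest predecessor of this paper is \cite{Ch1}. There Chan proves, for geometric parameters, that a standard module has non-zero Dirac cohomology exactly when it is twisted-elliptic tempered. He outlines an extension to a range of unequal parameters in type $BC$, and leaves the noncrystallographic types open. He also suggests that the Dirac cohomology of a simple module should be accessible from its character formula. The difficulty is that $H_D$ is not additive on exact sequences. He overcomes it for ladder representations in type $A$, which have a BGG-type resolution.

Here we remove the hypotheses from the vanishing theorem, and we carry out the computation for general simple modules.

\subsection{Main results}
Throughout, $W$ is a finite real reflection group, $c$ is any real parameter function, and $S$ is a spin module. An irreducible tempered module $T$ is called \emph{twisted-elliptic} if it has a $\mathbb Z_2$-grading $T=T^+\oplus T^-$ whose twisted Dirac index is non-zero (Definition \ref{def te}). For geometric parameters this is the notion used in \cite{Ch1}, by \cite[Corollary 1.2]{Ch1}.

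\begin{theorem}\label{thm standard}
For a standard module $E$, the following are equivalent:
\begin{enumerate}
\item $H_D(E)\neq0$;
\item $E$ is twisted-elliptic tempered;
\item $E$ is tempered and has a $\mathbb Z_2$-grading with $\dim E^+>\dim E^-$.
\end{enumerate}
In that case $H_D(E)=E^+\otimes S-E^-\otimes S\otimes\sgn$ in the Grothendieck group of $\tW$.
\end{theorem}

The non-tempered case is a consequence of a formula for the Dirac cohomology of an arbitrary parabolically induced module (Theorem \ref{thm induction}).

The standard modules form a basis of the Grothendieck group of finite-dimensional $\HH$-modules. Write the character formula of a simple module $L$ as
\[ [L]=\sum_{E\text{ standard}} m(L,E)\,[E]. \]
For geometric parameters, the integers $m(L,E)$ are obtained by inverting a matrix of local intersection cohomology multiplicities \cite{Lu2}.

\begin{theorem}\label{thm simple}
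Let $L$ be a simple $\HH$-module with central character $W\chi$. Assume one of the following:
\begin{enumerate}
\item[(a)] $W$ is a Weyl group;
\item[(b)] $W$ is dihedral or of type $H_3$;
\item[(c)] the stabilizer $W_\chi$ has order at most $2$.
\end{enumerate}
Then, with $T$ running over the twisted-elliptic tempered modules,
\[ H_D(L)\cong\bigoplus_{m(L,T)>0}H_D(T)^{\oplus m(L,T)}\ \oplus\bigoplus_{m(L,T)<0}\bigl(H_D(T)\otimes\sgn\bigr)^{\oplus|m(L,T)|}. \]
In particular, $H_D(L)\neq0$ if and only if a twisted-elliptic tempered module occurs in the character formula of $L$.
\end{theorem}

The ladder representations of \cite{Ch1} are a case in which at most one $T$ occurs, with coefficient $\pm1$. An analogue for simple highest weight modules is due to Huang--Xiao \cite{HX}. Among irreducible $W$, Theorem \ref{thm simple} omits only the central characters in type $H_4$ with $|W_\chi|>2$. We do not prove the formula there; see Section \ref{ss H4}.

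\subsection{Outline of the proofs}
On an induced module, $D$ is a difference of two anticommuting operators. One comes from the inducing module and the other from $\C[\tW]$. This gives the induction formula, which is modelled on Dirac operators in stages \cite{HPR}.

For a tempered module we must show that $\ker D$ lies in one half of a $\mathbb Z_2$-grading. For discrete series we deduce this from Chan's theorem on $\Ext$-groups \cite{Ch2}. In general we deform the induction parameter to infinity and follow the signature of an invariant form, in the manner of \cite{Vo,BC1}. The Dirac inequality prevents the form from degenerating on $\ker D$.

For Theorem \ref{thm simple} we regard $D$ as a matrix factorization, in the sense of Eisenbud \cite{Ei}, of the Casimir element. After completion at $\chi$, the algebra $\HH$ is Morita equivalent to a completed positively graded algebra. Such gradings come from the geometry of \cite{Lu2,CG}, and one was recently used to study Jantzen filtrations \cite{Ci2}. To reach all unequal parameters we use the adjoint representation in characteristic $2$ or $3$, an idea of Kato \cite{Ka} and Antor \cite{An}. The linear part of a minimal matrix factorization then shows that $H_D$, with suitable signs, extends from simple modules to an additive function which kills the non-tempered standard modules.

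\section{Preliminaries}

\subsection{The algebra $\HH$}
Let $V_0$ be a Euclidean space spanned by a reduced root system $R$, not necessarily crystallographic, with $\la\alpha,\alpha\ra=2$ for all roots. Fix simple roots $\Pi\subset R^+$, and let $w_0$ be the longest element of $W$. Put $V=\C\otimes V_0$, identified with its dual by the bilinear form $\la\,,\ra$. Let $c:R\to\mathbb R$ be $W$-invariant. The algebra $\HH$ is $S(V)\otimes\C[W]$ as a vector space, with both factors as subalgebras and
\[ t_{s_\alpha}v-s_\alpha(v)t_{s_\alpha}=c_\alpha\la v,\alpha\ra\qquad(\alpha\in\Pi,\ v\in V). \]
These normalizations lose nothing. Rescaling the roots only changes $c$, and a $W$-fixed summand of $V$ would add a central factor which does not enter the Dirac operator of \cite{Ch1}.

The center of $\HH$ is $Z=S(V)^W$. It contains $\Omega=\sum e_i^2$, where $\{e_i\}$ is an orthonormal basis of $V_0$. The elements
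\[ \wt v=v-\tfrac12\sum_{\alpha\in R^+}c_\alpha\la v,\alpha\ra t_{s_\alpha} \]
satisfy $t_w\wt vt_w^{-1}=\wt{w(v)}$ \cite{BCT}. A finite-dimensional module is \emph{unitary} if it has an inner product for which the $t_w$ are unitary and the $\wt v$, $v\in V_0$, are skew-adjoint.

\subsection{Standard modules}
A finite-dimensional module is \emph{tempered} if the real part of each of its $S(V)$-weights is a non-positive combination of $\Pi$. An irreducible module is a \emph{discrete series} if all these coefficients are negative. The opposite sign is used in \cite{Ch1}; the two conventions are exchanged by the Iwahori--Matsumoto involution.

For $J\subset\Pi$, let $V_J$ be the span of $J$, $\fa_J=V_J^\perp$ and $R_J=R\cap V_J$. Let $W^J$ be the set of minimal representatives of $W/W_J$. The subalgebra generated by $W_J$ and $V$ is $\HH_J=\HH'_J\otimes S(\fa_J)$, where $\HH_J'$ is the graded Hecke algebra of $R_J\subset V_J$. We write $\wt v^J$ for the analogue of $\wt v$ in $\HH_J$. For an $\HH'_J$-module $U$ and $\nu\in\fa_J$, put
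\[ X(J,U,\nu)=\HH\otimes_{\HH_J}(U\otimes\C_\nu). \]
This module is \emph{standard} if $U$ is irreducible tempered and $\la\re\nu,\alpha\ra>0$ for all $\alpha\in\Pi\setminus J$. It is then tempered if $J=\Pi$, and otherwise $\nu\ne0$. By the Langlands classification \cite{Ev,KR}, a standard module has a unique simple quotient $L(J,U,\nu)$, and each simple module arises once in this way.

\begin{lemma}\label{lem weights}
Let $X=X(J,U,\nu)$ be standard and $\xi=\re\nu$. Then $1\otimes U$ is a full generalized eigenspace of $\xi$ on $X$. If $L(J',U',\nu')$ is a composition factor of a proper submodule of $X$, then $|\re\nu'|<|\re\nu|$.
\end{lemma}

\begin{proof}
The weights of $X$ are the $w(\lambda+\nu)$, with $w\in W^J$ and $\lambda$ a weight of $U$. For dominant $\xi'$ we have $\re\la w(\lambda+\nu),\xi'\ra\le\la\xi,\xi'\ra$. When $\xi'=\xi$, equality holds only for $w=1$. This proves the first assertion.

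Now take $\xi'=\re\nu'$. The module $L(J',U',\nu')$ has a weight $\mu$ with $\re\la\mu,\xi'\ra=|\xi'|^2$, so $|\xi'|^2\le\la\xi,\xi'\ra$. Hence $|\xi'|<|\xi|$ or $\xi'=\xi$. In the second case the submodule would meet $1\otimes U$, which is irreducible over $\HH_J$ and generates $X$.
\end{proof}

In particular, the standard modules form a basis of the Grothendieck group.

\subsection{The Dirac operator}
Let $C(V)$ be the Clifford algebra with generators $\gamma_v$ and relations $\gamma_v^2=-\la v,v\ra$. Let $S$ be a simple $C(V)$-module. The elements $\wt s_\alpha=\gamma_\alpha/\sqrt2$ generate a double cover $\tW$ of $W$. We write $\C[\tW]$ for the group algebra modulo the identification of $-1\in\tW$ with the scalar $-1$, and $\tW_J$ for the preimage of $W_J$. Put $\Delta(\wt w)=t_w\otimes\wt w$ and
\[ D=\sum_i\wt e_i\otimes\gamma_{e_i}\in\HH\otimes C(V),\qquad H_D(X)=\ker D/(\ker D\cap\im D), \]
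where $D$ acts on $X\otimes S$. Since $\Delta(\wt w)D=\sgn(w)D\Delta(\wt w)$, the group $\tW$ acts on $H_D(X)$.

Define $D_J=\sum_i\wt e_i^{\,J}\otimes\gamma_{e_i}\in\HH_J\otimes C(V)$. Directly from the definitions,
\begin{equation}\label{eq stages}
D=D_J-\Delta(\tau_J),\qquad \tau_J=\frac1{\sqrt2}\sum_{\alpha\in R^+\setminus R_J}c_\alpha\wt s_\alpha,
\end{equation}
and $\wt w\tau_J=\sgn(w)\tau_J\wt w$ for $\wt w\in\tW_J$. Taking $J=\emptyset$ gives the formula of \cite{BCT}:
\begin{equation}\label{eq square}
D^2=-\Omega\otimes1+\Delta(\Omega_{\tW}),\qquad \Omega_{\tW}=-\tau_\emptyset^2 .
\end{equation}
The element $\Omega_{\tW}$ is even and central in $\C[\tW]$.

If $X$ is unitary, then $D$ is self-adjoint and $H_D(X)=\ker D=\ker D^2$. If moreover $\Omega$ acts by a scalar $a$, then $a$ is real and every eigenvalue of $\Omega_{\tW}$ on $X\otimes S$ is at least $a$. This is the \emph{Dirac inequality}.

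A \emph{$\mathbb Z_2$-grading} of $X$ is an involution $\epsilon$ which commutes with the $t_w$ and anticommutes with the $\wt v$. Its eigenspaces are denoted $X^\pm$.

\begin{definition}\label{def te}
An irreducible tempered module $T$ is \emph{twisted-elliptic} if it has a $\mathbb Z_2$-grading $\epsilon$ such that $\det(1+w)\tr(\epsilon t_w,T)\neq0$ for some $w\in W$.
\end{definition}

Let $\mathcal S$ be the sum of the simple $C(V)$-modules. Its character is non-zero at $\wt w$ exactly when $\det(1+w)\ne0$. So the condition says that the twisted Dirac index $(T^+-T^-)\otimes\mathcal S$ of \cite{CH,Ch1} is non-zero.

\subsection{$\Ext$-groups}
We use the following results, which are proved for all $W$ and $c$.

\begin{theorem}[{\cite[Theorems 1.2 and 3.4, Propositions 3.7 and 4.10]{Ch2}}]\label{thm ext}
Let $X$ and $Y$ be finite-dimensional $\HH$-modules.
\begin{enumerate}
\item $X$ has a finite resolution by finitely generated projective modules. The groups $\Ext^\bullet_\HH(X,Y)$ are the cohomology of $(\Hom_\C(X,Y)\otimes\wedge^\bullet V)^W$ under
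\[ d(f\otimes\omega)=\sum_i(\wt e_if-f\wt e_i)\otimes e_i\wedge\omega. \]
\item Suppose that $X$ and $Y$ are irreducible and tempered, and that one of them is a discrete series. Then $\Ext^i_\HH(X,Y)=0$ for $i>0$.
\end{enumerate}
\end{theorem}

In \cite{Ch2}, part (2) is stated with $Y$ a discrete series. The other case follows from the weight-preserving duality of \cite[Proposition 4.10]{Ch2}. By (1),
\begin{equation}\label{eq EP}
\sum_i(-1)^i\dim\Ext^i_\HH(X,Y)=\frac1{|W|}\sum_{w\in W}\det(1-w)\,\overline{\tr(t_w,X)}\,\tr(t_w,Y).
\end{equation}

\section{Dirac cohomology of induced modules}

Let $K_J=\{a\in\C[\tW]:a\tau_J=0\}$. It is a $(\C[\tW],\C[\tW_J])$-bimodule. For an $\HH_J$-module $Y$, define $H_{D_J}(Y)$ using the action of $D_J$ on $Y\otimes S$.

\begin{theorem}\label{thm induction}
For every $\HH_J$-module $Y$,
\[ H_D(\HH\otimes_{\HH_J}Y)\cong K_J\otimes_{\C[\tW_J]}H_{D_J}(Y). \]
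\end{theorem}

\begin{proof}
Identify $(\HH\otimes_{\HH_J}Y)\otimes S$ with $\C[\tW]\otimes_{\C[\tW_J]}(Y\otimes S)$ by means of $\Delta$. By \eqref{eq stages}, $D=D'-D''$, where
\[ D'(\wt w\otimes y)=\sgn(w)\,\wt w\otimes D_Jy,\qquad D''(\wt w\otimes y)=\sgn(w)\,\wt w\tau_J\otimes y. \]
These operators are well defined and anticommute.

The operator $D''$ is induced by the endomorphism $\wt w\mapsto\sgn(w)\wt w\tau_J$ of the right $\C[\tW_J]$-module $\C[\tW]$. This endomorphism is self-adjoint, because $c$ is real and $\wt s_\alpha^{-1}=-\wt s_\alpha$. Its kernel is $K_J$. So the whole space is $\ker D''\oplus\im D''$, and both summands are stable under $D$ and $\tW$.

On $\im D''$, the operator $Q=-\frac12(D'')^{-1}$ satisfies $DQ+QD=1$. Hence $\ker D\subset\im D$ there. On $\ker D''=K_J\otimes_{\C[\tW_J]}(Y\otimes S)$ we have $D=D'$. The theorem follows because $K_J\otimes_{\C[\tW_J]}-$ is exact.
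\end{proof}

\begin{corollary}\label{cor nu}
If $\nu\neq0$, then $H_D(X(J,U,\nu))=0$ for every $\HH_J'$-module $U$.
\end{corollary}

\begin{proof}
Choose $\mu\in\fa_J$ with $\la\mu,\nu\ra\neq0$. Then $D_J\gamma_\mu+\gamma_\mu D_J=-2\mu\otimes 1$ acts on $U\otimes\C_\nu\otimes S$ by a non-zero scalar. So $\ker D_J\subset\im D_J$, and Theorem \ref{thm induction} applies.
\end{proof}

\section{Structure of tempered modules}

\subsection{Unitarity}
The results of this subsection are known for Weyl groups. We include proofs which apply to all $W$. The inner product in the next lemma comes from the wave functions of \cite{HO}; see also \cite{COT}.

\begin{lemma}\label{lem ds unitary}
Every discrete series $\delta$ is unitary.
\end{lemma}

\begin{proof}
Fix a $W$-invariant inner product on $\delta$, with adjoint $\dagger$. For $y=w\xi\in V_0$ with $\xi$ dominant, put $g(y)=t_we^{\xi}t_w^{-1}\in\End(\delta)$. This is well defined and continuous, since $\xi$ commutes in $\HH$ with its stabilizer. By the condition on weights, $g$ and its derivatives decay exponentially. Inside a chamber, for $v\in V_0$,
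\[ \partial_vg(y)=g(y)\Bigl(\wt v+\tfrac12\sum_{\alpha\in R^+}c_\alpha\,\mathrm{sign}\la y,\alpha\ra\,\la v,\alpha\ra t_{s_\alpha}\Bigr). \]
Let $M(y)=g(y)^\dagger g(y)$ and $\overline M=\int_{V_0}M(y)\,dy$. Then $M(wy)=t_wM(y)t_w^{-1}$, so $\overline M$ is positive definite and commutes with $W$. The function $\mathrm{sign}\la y,\alpha\ra\,(t_{s_\alpha}M(y)+M(y)t_{s_\alpha})$ is odd under $s_\alpha$, so its integral is zero. Therefore
\[ 0=\int_{V_0}\partial_vM(y)\,dy=\wt v^\dagger\overline M+\overline M\wt v, \]
and $(\overline Mx,x')$ is the required inner product.
\end{proof}

Let $U$ be a unitary $\HH'_J$-module. We realize all the modules $X(J,U,\nu)$ on the space $\bigoplus_{w\in W^J}t_w\otimes U$, with the orthogonal sum inner product, and denote the action by $\pi_\nu$. For $v\in V_0$,
\begin{equation}\label{eq action}
\pi_\nu(\wt v)=K(v)+N_\nu(v)-\tfrac12\sum_{\beta\in R^+}c_\beta\la v,\beta\ra t_{s_\beta}\eta_\beta .
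\end{equation}
Here $K(v)$, $N_\nu(v)$ and $\eta_\beta$ preserve each $t_w\otimes U$. The first acts there by the element $\wt{w^{-1}v}^{J}$ on $U\otimes\C_0$, and the second by the scalar $\la v,w\nu\ra$. The third acts by $0$ if $w^{-1}\beta\in R_J$, and otherwise by the sign of the root $w^{-1}\beta$.

The operator $K(v)$ is skew-adjoint. So is $t_{s_\beta}\eta_\beta$, because its factors are self-adjoint and anticommute. Hence
\begin{equation}\label{eq adjoint}
\pi_\nu(\wt v)^\dagger=-\pi_{-\bar\nu}(\wt v),
\end{equation}
and $X(J,U,\nu)$ is unitary when $\re\nu=0$.

\begin{lemma}\label{lem temp}
Every irreducible tempered module $T$ is a direct summand of some $X(J,\delta,\nu)$, with $\delta$ a discrete series of $\HH_J'$ and $\re\nu=0$. In particular, $T$ is unitary.
\end{lemma}

\begin{proof}
Choose a weight $\lambda$ of $T$ such that the support $J\subset\Pi$ of $\re\lambda$ is minimal. The projection $\nu$ of $\lambda$ to $\fa_J$ has $\re\nu=0$. The $\nu$-eigenspace of $\fa_J$ in $T$ contains an irreducible $\HH_J$-module $\delta\otimes\C_\nu$. The real parts of its weights have support contained in $J$, hence equal to $J$. So $\delta$ is a discrete series, and $T$ is a quotient of the unitary module $X(J,\delta,\nu)$.
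\end{proof}

\subsection{Discrete series}
The next proof adapts the classical comparison between $D$ and the differential of relative Lie algebra cohomology.

\begin{proposition}\label{prop ds}
A discrete series $\delta$ has a self-adjoint $\mathbb Z_2$-grading $\epsilon$ such that, for every $C(V)$-module $S'$, the kernel of $D$ on $\delta\otimes S'$ lies in $\delta^+\otimes S'$.
\end{proposition}

\begin{proof}
Let $\theta$ be the automorphism $v\mapsto-w_0v$, $t_w\mapsto t_{w_0ww_0}$ of $\HH$. The twist $\theta(\delta)$ is a discrete series with the same $W$-character as $\delta$. By \eqref{eq EP} and Theorem \ref{thm ext}(2), $\theta(\delta)\cong\delta$. The automorphism $h\mapsto t_{w_0}\theta(h)t_{w_0}$ fixes each $t_w$ and negates each $\wt v$. So $\delta$ has a $\mathbb Z_2$-grading $\epsilon$. By Schur's lemma $\epsilon^\dagger=k\epsilon$ for a scalar $k$. Then $k=\epsilon^\dagger\epsilon>0$ and $k^2=1$, so $\epsilon$ is self-adjoint.

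Let $W$ act on $\End(\delta)$ by conjugation and on $C(V)$ by algebra automorphisms. Consider the superalgebra $\mathcal K=(\End(\delta)\otimes C(V))^W$, graded by $C(V)$. It contains $\epsilon\otimes1$ and the odd self-adjoint element $D$. By \eqref{eq square}, $D^2$ is central in $\mathcal K$, so the supercommutator $[D,\cdot]$ has square zero. Let $p\in\mathcal K$ be the central projection onto $\ker D$. The differential $[D,\cdot]$ vanishes on $p\mathcal K$, and it is acyclic on $(1-p)\mathcal K$, where $D$ is invertible. So its cohomology is $p\mathcal K$.

Under the usual identification $C(V)=\wedge^\bullet V$ we have $[D,\cdot]=d-\partial$. Here $d$ is the differential of Theorem \ref{thm ext}(1), and
\[ \partial(f\otimes\omega)=\sum_i(\wt e_if+f\wt e_i)\otimes\iota_{e_i}\omega \]
has degree $-1$. For $z\ne0$, rescaling the degrees conjugates $d-z\partial$ to a non-zero multiple of $d-\partial$. Letting $z\to0$ gives $\mathrm{rank}(d-\partial)\ge\mathrm{rank}\,d$. By Theorem \ref{thm ext}(2), $\dim\mathcal K-2\,\mathrm{rank}\,d=1$. Hence $\dim p\mathcal K$ is odd and at most $1$. Thus $p\mathcal K=\C p$ and $(\epsilon\otimes1)p=\pm p$. Replace $\epsilon$ by $-\epsilon$ if necessary.
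\end{proof}

\subsection{Deformation of the grading}

\begin{proposition}\label{prop deform}
Let $\delta$ be a discrete series of $\HH_J'$. Then $X=X(J,\delta,0)$ has a $\mathbb Z_2$-grading $F$ such that $F\otimes1$ is the identity on $\ker D\subset X\otimes S$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop ds} we may assume $J\ne\Pi$. Let $\epsilon$ be the grading of $\delta$ given there. Fix a real $\nu\in\fa_J$ with $\la\nu,\alpha\ra>0$ for $\alpha\in\Pi\setminus J$. For $r>0$, the module $X_r=X(J,\delta,r\nu)$ is standard.

Let $a$ be the scalar by which $\Omega$ acts on $X$, and put $\mathcal H=\ker D\subset X\otimes S$. This is the $a$-eigenspace of $\Omega_{\tW}$. By unitarity and the proof of Theorem \ref{thm induction}, $\mathcal H=K_J\otimes_{\C[\tW_J]}\ker D_J$. So the operator $F_\infty:t_w\otimes u\mapsto t_w\otimes\epsilon u$ acts as the identity on $\mathcal H$.

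\smallskip\noindent
\emph{Step 1: an invariant form.} Let $\bullet$ be the conjugate-linear anti-involution of $\HH$ which fixes $V_0$ and sends $t_w$ to $t_w^{-1}$. It fixes $\wt v$ for $v\in V_0$. The form $(\epsilon u,u')$ on $\delta\otimes\C_{r\nu}$ is Hermitian and $\bullet$-invariant for $\HH_J$.

By Lemma \ref{lem weights}, the spectral projection of $\pi_{r\nu}(\nu)$ for the eigenvalue $r|\nu|^2$ is an $\HH_J$-map $p_r:X_r\to\delta\otimes\C_{r\nu}$. The formula
\[ B_r(x,h\otimes u)=(\epsilon\,p_r(h^\bullet x),u) \]
defines a $\bullet$-invariant form on $X_r$. It is the only one which restricts to $(\epsilon u,u')$ on $1\otimes\delta$, since any invariant form makes $1\otimes\delta$ orthogonal to $\ker p_r$. Hence it is Hermitian. We have $B_r(x,y)=(F_rx,y)$ with
\[ F_rx=\sum_{w\in W^J}t_w\otimes\epsilon\,p_r(t_w^{-1}x). \]
Thus $F_r$ is self-adjoint, commutes with $W$, and is a rational function of $r$ without poles on $(0,\infty)$.

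As $r\to\infty$, the operator $r^{-1}\pi_{r\nu}(\nu)$ tends to $N_\nu(\nu)$. The $|\nu|^2$-eigenspace of this limit is $1\otimes\delta$. So $p_r$ tends to the orthogonal projection onto $1\otimes\delta$, and $F_r\to F_\infty$.

\smallskip\noindent
\emph{Step 2: $F_r\otimes1$ is positive definite on $\mathcal H$ for all $r>0$.} It preserves $\mathcal H$ because it commutes with $\tW$. The space $\ker F_r$ is a proper submodule of $X_r$. Let $L(J',U',\nu')$ be one of its composition factors, and let $a'$ be the scalar by which $\Omega$ acts on the unitary module $X(J',U',0)$. Then $a'+\la\nu',\nu'\ra=a+r^2|\nu|^2$. Taking real parts and using Lemma \ref{lem weights}, we get $a'>a$.

The $W$-types of $L(J',U',\nu')$ occur in $X(J',U',0)$. By the Dirac inequality, $a$ is therefore not an eigenvalue of $\Omega_{\tW}$ on $\ker F_r\otimes S$. So $F_r\otimes1$ is invertible on $\mathcal H$ for every $r>0$. It tends to the identity there as $r\to\infty$, and the claim follows by continuity.

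\smallskip\noindent
\emph{Step 3: the limit $r\to0$.} By invariance and \eqref{eq adjoint},
\[ F_r\,\pi_{r\nu}(\wt v)=-\pi_{-r\nu}(\wt v)\,F_r \]
as rational functions of $r$. So $F_{-r}F_r$ commutes with $\pi_{r\nu}(\HH)$. It is a scalar, because for $r>0$ an endomorphism of $X_r$ preserves $1\otimes\delta$.

Write $F_r=r^k(F+O(r))$ near $0$, with $F\neq0$. Then $F$ is self-adjoint, commutes with $W$ and anticommutes with $\pi_0(\wt v)$. Its square is non-zero and scalar, hence a positive scalar. After rescaling by a positive number, $F^2=1$. By Step 2 the involution $F\otimes1$ is positive semidefinite on $\mathcal H$, so it is the identity there.
\end{proof}

\section{Vanishing theorem}

\begin{proof}[Proof of Theorem \ref{thm standard}]
Assume (1). By Corollary \ref{cor nu}, $E$ is tempered. By Lemma \ref{lem temp} and the same corollary, $E$ is a direct summand of some $X(J,\delta,0)$. Let $F$ be as in Proposition \ref{prop deform}. The non-zero space $\ker D\cap(E\otimes S)$ is fixed by $F\otimes1$, so the simple submodules $E$ and $FE$ intersect non-trivially. Hence $F$ restricts to a $\mathbb Z_2$-grading of $E$, and $H_D(E)\subset E^+\otimes S$.

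It follows that $D$ is injective on $E^-\otimes S$ and that
\[ E^+\otimes S=H_D(E)\oplus D(E^-\otimes S),\qquad D(E^-\otimes S)\cong E^-\otimes S\otimes\sgn. \]
This gives (3). It also gives the formula for $H_D(E)$, since the grading of an irreducible module is unique up to sign.

Condition (3) implies (2): take $w=1$ in Definition \ref{def te}.

Finally, let $E$ be tempered with a grading $\epsilon$, and suppose $H_D(E)=0$. By unitarity, $D$ is invertible on $E\otimes S$. Every simple $C(V)$-module is $S$ or its twist by $\gamma_v\mapsto-\gamma_v$, so $D$ is invertible on $E\otimes C(V)$. There it commutes with the diagonal action of $W$, where $C(V)\cong\wedge^\bullet V$, and it anticommutes with $\epsilon$. Hence $\tr(\epsilon t_w,E)\det(1+w)=0$ for all $w$. So (2) implies (1).
\end{proof}

\section{A grading on the completed algebra}

Fix $\chi\in V$. Let $\widehat Z$ be the completion of $Z$ at $W\chi$, and put $\hH=\widehat Z\otimes_Z\HH$. The simple $\hH$-modules are the simple $\HH$-modules with central character $W\chi$. Let $\cO$ be the ring of formal functions of $\chi+y$ at $y=0$, so that $\widehat Z=\cO^{W_\chi}$. In $\widehat Z$ we have
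\[ \Omega-\la\chi,\chi\ra=z_2+z_4,\qquad z_2=2\la\chi,y\ra,\quad z_4=\la y,y\ra. \]

\begin{definition}\label{def positive}
We call $\chi$ \emph{positive} if there are orthogonal idempotents $e_L\in\hH$, one for each simple $\hH$-module $L$, and parities $p(L)\in\mathbb Z/2$, with the following properties.
\begin{enumerate}
\item $\hH e_L$ is a projective cover of $L$.
\item For $e=\sum e_L$, the algebra $B=e\hH e$ is the completion $\prod_{k\ge0}B_k$ of a graded algebra with $B_0=\bigoplus\C e_L$.
\item $z_2e\in B_2$ and $z_4e\in B_4$.
\item $e_LB_ke_{L'}=0$ unless $k\equiv p(L)-p(L')\pmod 2$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop positive}
If $W$ is a Weyl group or $|W_\chi|\le2$, then $\chi$ is positive.
\end{proposition}

The proof occupies this section. We identify $\hH$ with a completed Steinberg algebra by comparing polynomial representations, as is done for quiver Hecke algebras in \cite{VV,Sa}.

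\subsection{A group and a representation}
Put
\[ R_0=\{\alpha\in R:\la\alpha,\chi\ra=0\},\qquad R_1=\{\beta\in R:\la\beta,\chi\ra=c_\beta\},\qquad R_0^+=R_0\cap R^+. \]
The group $W_\chi$ is the reflection group of $R_0$, and it preserves $R_1$.

\begin{lemma}\label{lem realize}
Under the hypothesis of Proposition \ref{prop positive}, there exist a connected reductive group $G$ over an algebraically closed field, with maximal torus $T_G$ and Weyl group $W_\chi$, a $G$-module $N$, and a $W_\chi$-equivariant linear surjection $\phi:\C\otimes X^*(T_G)\to V$, with the following properties. The non-zero weights of $N$ have multiplicity one. Up to positive scalars, $\phi$ maps the roots of $G$ bijectively to $R_0$, and the non-zero weights of $N$ bijectively to $R_1$.
\end{lemma}

\begin{proof}
Let $W$ be a Weyl group; we may assume it irreducible. Multiply each $W$-orbit $O\subset R$ by some $k_O>0$ to obtain a crystallographic root system. Let $\mathbf G$ be the simply connected group with this root system. We take it over $\C$ if there is one root length, and otherwise over $\overline{\mathbb F}_p$, where $p\in\{2,3\}$ is the ratio of the squared lengths.

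In the latter case $\mathrm{Lie}(\mathbf G)$ has a $\mathbf G$-submodule whose non-zero weights are exactly the short roots; see \cite{An}. Using this submodule and the quotient by it, we obtain in all cases a $\mathbf G$-module $N^O$ whose non-zero weights are the elements of $k_OO$, each with multiplicity one. Let $G$ be the Levi subgroup whose roots are those orthogonal to $\chi$. Let $N$ be the sum, over all $O$, of the weight spaces $N^O_\xi$ with $\la\xi,\chi\ra=k_Oc(O)$. Take $\phi$ to be the identity.

Now let $R_0=\{\pm\alpha\}$. Take $G=SL_2\times T'$ for a torus $T'$, and let $\phi$ send the positive root of $SL_2$ to $\alpha$. A $W_\chi$-orbit in $R_1$ is of the form $\{\beta'\}$ or $\{k(\beta'\pm\alpha/2)\}$, with $\beta'\perp\alpha$ and $k>0$. For each orbit, use a separate basic character $\xi$ of $T'$ with $\phi(\xi)=\beta'$, and include $\xi$ or $\C^2\otimes\xi$ respectively as a summand of $N$. Enlarge $T'$ to make $\phi$ surjective. If $R_0=\emptyset$, do the same without the factor $SL_2$.
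\end{proof}

\subsection{The polynomial representation of $\hH$}
The algebra $\HH$ acts faithfully on $S(V)$, with $t_{s_\alpha}$ acting by $\frac{\alpha-c_\alpha}{\alpha}s_\alpha+\frac{c_\alpha}\alpha$ for $\alpha\in\Pi$. Hence $t_w$ acts by $\sum_{w'\le w}f_{w'}w'$, with rational coefficients and
\[ f_w=\prod_{\beta\in R^+\setminus wR^+}\frac{\beta-c_\beta}\beta. \]
By flatness, $\hH$ acts faithfully on $\widehat Z\otimes_ZS(V)=\bigoplus_{\lambda\in W\chi}\cO_\lambda$, where $\cO_\lambda$ is the completion of $S(V)$ at $\lambda$. Let $1_\lambda\in\hH$ be the corresponding idempotents.

Let $x_\lambda\in W$ be the unique element such that $x_\lambda\lambda=\chi$ and $P_\lambda:=x_\lambda R^+$ contains $R_0^+$. We use $x_\lambda$ to identify $\cO_\lambda$ with $\cO$. Then elements of $1_\lambda\hH1_\mu$ act as combinations of elements of $W_\chi$ with coefficients in $\mathrm{Frac}(\cO)$.

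For $u\in W_\chi$, put $w=x_\lambda^{-1}ux_\mu$ and $h_u=1_\lambda t_w1_\mu$. For fixed $\lambda,\mu$, the $h_u$ are triangular with respect to the Bruhat order on the elements $w$. Up to a unit of $\cO$, the coefficient of $u$ in $h_u$ is
\begin{equation}\label{eq lead}
\prod_{\beta\in R_1\cap(P_\lambda\setminus uP_\mu)}\la\beta,y\ra\Big/\prod_{\alpha\in R_0^+\setminus uR_0^+}\la\alpha,y\ra .
\end{equation}

\subsection{The Steinberg algebra}
Let $B_G\supset T_G$ be the Borel subgroup corresponding to $R_0^+$. Let $N_\lambda\subset N$ be the sum of the weight spaces corresponding to $R_1\cap P_\lambda$. It is $B_G$-stable, because $P_\lambda$ is cut out by a half-space containing $R_0^+$. The map $\wt N_\lambda=G\times_{B_G}N_\lambda\to N$ is proper. Let $\mathcal L_\lambda$ be the direct image of $\overline{\mathbb Q}_\ell[\dim\wt N_\lambda]$, where $\ell$ is invertible in the ground field and $\overline{\mathbb Q}_\ell\cong\C$. Put $\mathcal L=\bigoplus_\lambda\mathcal L_\lambda$ and
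\[ A'=\Ext^\bullet_G(\mathcal L,\mathcal L). \]
This is a convolution algebra (\cite[Section 8.6]{CG}, \cite{VV}). The degree $m$ part of $1_\lambda A'1_\mu$ is the equivariant Borel--Moore homology of $Z_{\lambda\mu}=\wt N_\lambda\times_N\wt N_\mu$ in degree $\dim\wt N_\lambda+\dim\wt N_\mu-m$. The algebra acts on $\bigoplus_\lambda H_G^\bullet(\wt N_\lambda)$, and each summand is the polynomial ring $H^\bullet_{T_G}(\mathrm{pt})$.

The variety $Z_{\lambda\mu}$ is the union over $u\in W_\chi$ of vector bundles $Z_u$, with fibre $N_\lambda\cap uN_\mu$, over the $G$-orbits in $(G/B_G)^2$. Hence the classes $a_u=[\overline{Z_u}]$ form a basis of $1_\lambda A'1_\mu$ over $H^\bullet_{T_G}(\mathrm{pt})$. Moreover, $1_\lambda A'1_\mu$ lives in degrees congruent to $\dim N_\lambda-\dim N_\mu$ modulo $2$.

By localization on $G/B_G$, the class $a_u$ acts by $\sum_{u'\le u}g_{u'}u'$, where the denominators of the $g_{u'}$ are products of roots of $G$. Up to sign, $g_u$ is the Euler class of $N_\lambda/(N_\lambda\cap uN_\mu)$ divided by that of the tangent space to the Bruhat cell of $u$.

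The space $\ker\phi$ is $W_\chi$-stable and contains no root, so $W_\chi$ fixes it pointwise. It therefore lies in $H^2_G(\mathrm{pt})$ and is central in $A'$. Let $A$ be the quotient of $A'$ by the ideal it generates, and let $\widehat A$ be the completion of $A$ by degree. Then $1_\lambda\widehat A1_\mu$ is $\cO$-free on the $a_u$. The formulas above specialize along $\phi$, and $g_u$ becomes a non-zero constant times \eqref{eq lead}. In particular, $\widehat A$ acts faithfully on $\bigoplus_\lambda\cO$.

\begin{lemma}\label{lem iso}
$\hH=\widehat A$ as algebras of operators on $\bigoplus_\lambda\cO$.
\end{lemma}

\begin{proof}
The algebra $\hH$ is generated by $\bigoplus\cO_\lambda$, which lies in $\widehat A$, and by the elements $1_\lambda t_s1_\mu$, with $s$ a simple reflection and $\lambda\in\{\mu,s\mu\}$.

Suppose $s\mu\ne\mu$. Then $1_\mu t_s1_\mu\in\cO_\mu$. Also $x_{s\mu}=x_\mu s$, so $1_{s\mu}t_s1_\mu=h_1$, which is a unit times $a_1$.

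Suppose $s\mu=\mu$. Then $u=x_\mu sx_\mu^{-1}$ is a simple reflection of $W_\chi$. Both $h_u=1_\mu t_s1_\mu$ and $a_u$ are combinations of $u$ and $1$. For a suitable unit $b$, the operator $h_u-ba_u$ is therefore multiplication by an element of $\mathrm{Frac}(\cO)$. It preserves $\cO$, so it lies in $\cO$.

Thus $\hH\subset\widehat A$. Fix $\lambda,\mu$ and express the $h_u$ in the basis $\{a_u\}$, with coefficients in $\cO$. Both families are triangular in terms of $W_\chi$, each for its own order, and their diagonal entries agree up to units. So the transition matrix has unit determinant, and the $h_u$ span $1_\lambda\widehat A1_\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop positive}]
By the decomposition theorem \cite{BBD}, $\mathcal L$ is a direct sum of shifts of simple perverse sheaves. Let $I_1,I_2,\dots$ be the distinct ones which occur. For each $i$, choose a summand $I_i[k_i]$ of some $\mathcal L_{\lambda_i}$, with projector $e_i\in A'$. Put $e=\sum e_i$. Then $A'eA'=A'$.

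Shift the grading of $e_iA'e_j$ by $k_i-k_j$. This identifies $eA'e$ with $\Ext_G^\bullet(\bigoplus I_i,\bigoplus I_i)$, which is non-negatively graded with degree zero part $\bigoplus\C e_i$. The shift does not change the degrees of central elements. The parities $p(i)=k_i+\dim N_{\lambda_i}$ satisfy condition (4) of Definition \ref{def positive}.

All this persists after dividing by $\ker\phi$ and completing, so (1), (2) and (4) follow from Lemma \ref{lem iso}. Finally, $z_2$ and $z_4$ act on every copy of $\cO$ by $2\la\chi,y\ra$ and $\la y,y\ra$, which have degrees $2$ and $4$. This is (3).
\end{proof}

\section{Dirac cohomology of simple modules}

\subsection{Matrix factorizations}
Let $z$ be $z_2$ or $z_2+z_4$. A \emph{factorization} of $z$ is a $\mathbb Z/2$-graded finitely generated projective $\hH$-module $M=M^0\oplus M^1$, with an odd endomorphism $d$ such that $d^2=z$. If $z$ kills an $\hH$-module $X$, then $\Hom_{\hH}(M,X)$ is a $2$-periodic complex. We write $h^j_M(X)$ for the dimension of its cohomology in degree $j\in\mathbb Z/2$.

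The following lemma is the heart of the proof.

\begin{lemma}\label{lem key}
Let $\chi$ be positive and let $M$ be a factorization of $z$. For every simple $\hH$-module $L$ and every $j$,
\[ (-1)^{p(L)}h_M^{j+p(L)}(L)=\sum_{T}m(L,T)\,(-1)^{p(T)}h_M^{j+p(T)}(T), \]
where $T$ runs over the tempered simple $\hH$-modules.
\end{lemma}

\begin{proof}
Decompose $M^0$ and $M^1$ into modules $\hH e_{L'}$. Then $d$ is a matrix with entries in $B$. An entry with non-zero component in $B_0$ is an isomorphism between two summands. In that case, row and column operations split off a factorization whose two maps are $1$ and $z$. This summand contributes nothing to the $h^j_M$.

So we may assume that $d=d_1+d_2+\cdots$, where $d_k$ has entries in $B_k$. Then $d$ acts by zero on $\Hom(M,L)$, and $h^j_M(L)$ is the multiplicity of $\hH e_L$ in $M^j$. Comparing terms of degree $2$ gives $d_1^2=z_2$.

Let $Q^0$ be the sum of the summands $\hH e_{L'}$ of $M^j$ with $p(L')=0$. Let $Q^1$ be the sum of those of $M^{j+1}$ with $p(L')=1$. By Definition \ref{def positive}(4), $d_1$ maps $Q^0$ to $Q^1$ and $Q^1$ to $Q^0$. The function
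\[ f(X)=\dim\Hom(Q^0,X)-\dim\Hom(Q^1,X) \]
is additive on finite-dimensional modules, and $f(L)=(-1)^{p(L)}h_M^{j+p(L)}(L)$ for simple $L$. It remains to show that $f(E)=0$ for each standard module $E=X(J,U,\nu)$ with central character $W\chi$ and $\nu\ne0$.

Choose $\mu\in\fa_J$ with $\la\mu,\nu\ra\neq0$, and form $\mathcal E=X(J,U,\nu+r\mu)$ over $\C[[r]]$. If $\lambda$ is a weight of $U$, then $\lambda+\nu\in W\chi$, and $Z$ acts on $\mathcal E$ by evaluation at $\lambda+\nu+r\mu$. So $\mathcal E$ is an $\hH$-module, on which $z_2$ acts by
\[ 2r\la\lambda+\nu,\mu\ra=2r\la\nu,\mu\ra\neq0. \]
Each $\Hom(Q^i,\mathcal E)$ is a free $\C[[r]]$-module of rank $\dim\Hom(Q^i,E)$. Since $d_1^2=z_2$, the map $d_1$ embeds each of these two modules in the other. So their ranks are equal.
\end{proof}

\subsection{Signs in the character formula}

\begin{lemma}\label{lem sign}
Let $\chi$ be positive, and let $T$ be a simple $\hH$-module which is a direct summand of $X(J,\delta,0)$, with $\delta$ a discrete series of $\HH'_J$. Then $(-1)^{p(L)+p(T)}m(L,T)\ge0$ for every simple $\hH$-module $L$.
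\end{lemma}

\begin{proof}
We construct a factorization of $z_2$ which detects only $T$ among the tempered simple modules. Let $\lambda$ be a weight of $\delta$, so that $\lambda\in W\chi\cap V_J$. Comparing Hermitian norms shows that
\begin{equation}\label{eq norm}
\nu\in\fa_J\ \text{ and }\ \lambda+\nu\in W\chi\quad\Longrightarrow\quad\nu=0 .
\end{equation}
Hence $Y=\hH\otimes_{\HH_J'}\delta$ equals $\HH\otimes_{\HH_J}(\delta\otimes\C[[\fa_J]])$. It is killed by $z_2$, because $\lambda\perp\fa_J$. It is an inverse limit of iterated extensions of the tempered module $X(J,\delta,0)$. So it is also killed by the ideal $I$ generated by the $e_{L'}$ with $L'$ non-tempered. By Theorem \ref{thm ext}(1) and flatness, $Y$ has finite projective dimension.

Let $T'$ be a tempered simple $\hH$-module. Then $\Ext^i_{\hH}(Y,T')=\Ext^i_{\HH'_J}(\delta,T')$. A composition factor $U\otimes\C_\nu$ of $T'|_{\HH_J}$ can contribute only if $U$ has the central character of $\delta$. In that case $\nu=0$ by \eqref{eq norm}, and so $U$ is tempered. Theorem \ref{thm ext}(2) now gives $\Ext_{\hH}^i(Y,T')=0$ for $i>0$.

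In particular, $Y$ is projective over the semiperfect Noetherian ring $\hH/I$. Since $Y$ surjects onto $T$, it has a direct summand $Y_T$ with simple head $T$. Let $(P_\bullet,d_0)$ be the minimal projective resolution of $Y_T$ over $\hH$. It is finite. For $T'$ tempered and simple, $\Hom(P_i,T')$ is zero unless $i=0$ and $T'\cong T$, when it is one-dimensional.

As $z_2$ kills $Y_T$, there are maps $d_k:P_i\to P_{i+2k-1}$, $k\geq1$, with $(\sum_{k\ge0}d_k)^2=z_2$ \cite[Section 7]{Ei}. Indeed, take for $d_1$ a null-homotopy of $z_2$. For $k\ge2$, the map $-\sum_{0<i<k}d_id_{k-i}$ is a chain map of positive degree of a projective resolution, and we take for $d_k$ a null-homotopy of it.

Thus $M=P_{\mathrm{even}}\oplus P_{\mathrm{odd}}$ is a factorization of $z_2$. We have $h^0_M(T)=1$, and all other $h^j_M(T')$ vanish. Lemma \ref{lem key} with $j=p(T)$ gives
\[ (-1)^{p(L)+p(T)}m(L,T)=h_M^{p(L)+p(T)}(L)\geq0.\qedhere \]
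\end{proof}

\subsection{Proof of Theorem \ref{thm simple}}
Let $\wt\sigma$ be an irreducible $\C[\tW]$-module. Suppose $\Omega_{\tW}$ does not act on it by $\la\chi,\chi\ra$. Then by \eqref{eq square}, $\wt\sigma$ does not occur in $H_D(X)$ for any $X$ with central character $W\chi$.

Otherwise, put
\[ M^j=\hH\otimes_{\C[W]}(\wt\sigma\otimes\sgn^j\otimes S^*). \]
This projective module represents the functor $X\mapsto\Hom_{\tW}(\wt\sigma\otimes\sgn^j,X\otimes S)$ on $\hH$-modules. The operator $\sqrt{-1}\,D$ gives natural transformations between these two functors, and their composites are $\Omega-\la\chi,\chi\ra$ by \eqref{eq square}. So $M$ is a factorization of $z_2+z_4$. For $X$ with central character $W\chi$,
\begin{equation}\label{eq dirac mf}
h^j_M(X)=\dim\Hom_{\tW}(\wt\sigma\otimes\sgn^j,H_D(X)).
\end{equation}

\smallskip\noindent
\emph{Cases (a) and (c).} By Proposition \ref{prop positive}, $\chi$ is positive. Apply Lemma \ref{lem key} with $j=p(L)$, for all $\wt\sigma$. This gives
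\[ H_D(L)=\sum_T(-1)^{p(L)+p(T)}m(L,T)\;H_D(T)\otimes\sgn^{p(L)+p(T)} \]
in the Grothendieck group of $\tW$. By Theorem \ref{thm standard}, only twisted-elliptic $T$ contribute, and by its proof each of them is a summand of some $X(J,\delta,0)$. Lemma \ref{lem sign} shows that the coefficient of $T$ is $|m(L,T)|$. It also shows that, when $m(L,T)\ne0$, the twist by $\sgn$ is present exactly if $m(L,T)<0$. This is the asserted formula.

\smallskip\noindent
\emph{Case (b).} The formula is trivial if $\chi=0$, because all simple $\hH$-modules are then tempered. Together with (c), this settles the dihedral groups.

The formula also holds if no twisted-elliptic tempered module has central character $W\chi$. In that case $\Hom(M,E)$ is acyclic for every standard $E$ with this central character, by Theorem \ref{thm standard} and \eqref{eq dirac mf}. The functor $\Hom(M,-)$ is exact. By Lemma \ref{lem weights} and induction on $|\re\nu|$, the complex $\Hom(M,L)$ is acyclic for every simple $L$. So both sides of the formula vanish.

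Now let $W$ be of type $H_3$. It suffices to show that the central character of a twisted-elliptic tempered module $T$ is zero or regular. If $c=0$, the set of weights of any module is stable under the reflection group. So $\HH'_J$ has no discrete series for $J\ne\emptyset$, and $T$ has central character $0$.

Let $c\neq0$. Since $w_0=-1$, the grading of $T$ is $\pm t_{w_0}$. So the $W$-character of $T$ is non-zero on some class with $\det(1-w)\ne0$. The group $W$ has exactly four such classes. It is known that $\HH$ has four discrete series with regular central characters: these sit at the four distinguished points of \cite[Section 4]{HO}, and modules with regular central character are described in \cite{KR}. By Theorem \ref{thm ext}(2), their characters are orthonormal for the pairing \eqref{eq EP}, and any other irreducible tempered module is orthogonal to them. The character of such a module therefore vanishes on all four classes. Hence $T$ is one of these discrete series. \qed

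\subsection{A remark on type $H_4$}\label{ss H4}
Theorems \ref{thm standard} and \ref{thm induction} hold in type $H_4$ without restriction. The proof above gives the formula of Theorem \ref{thm simple} at every positive $\chi$, and at every $\chi$ which carries no twisted-elliptic tempered module. What remains in type $H_4$ is the finite set of central characters of twisted-elliptic tempered modules with $|W_\chi|>2$. There $R_1$ need not come from a representation as in Lemma \ref{lem realize}, and we have not proved positivity.

\end{document}
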